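\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\title{\bf\Large SIMULTANEOUS SUBSPACE CONTROLLABILITY OF MULTI-SPECIES SPIN NETWORKS UNDER GLOBAL CONTROL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spin networks driven by a common field, in which different species of spins are coupled collectively and the Hamiltonian inside each species is arbitrary. We write the dynamical Lie algebra as an explicit direct sum of special unitary algebras, algebras of isolated species, and a center of dimension at most one. We then compute the algebra of a species made of Ising-coupled clusters, which is the case where clusters share a gyromagnetic ratio. This gives the algebra of every complete multipartite network in a uniform field, and of the bipartite network of Albertini and D'Alessandro for all sizes and all gyromagnetic ratios. The results show which invariant subspaces are controllable and which can be controlled independently.
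\end{abstract}

\section{Introduction}

For a finite dimensional quantum control system
\begin{equation}\label{Schr}
i|\dot\psi\rangle=\Big(H_0+\sum_k u_k(t)B_k\Big)|\psi\rangle ,
\end{equation}
the available evolutions are governed by the {\it dynamical Lie algebra} $\G$ generated by $iH_0$ and the $iB_k$ \cite{JS}. Symmetries split the Hilbert space $\cH$ into invariant subspaces. One can then ask whether $\G$ induces all of $su(W)$ on a given subspace $W$, which is {\it subspace controllability}. One can also ask whether the evolutions on different subspaces can be chosen independently. The second question requires knowledge of $\G$ itself, and not only of its restrictions.

Albertini and D'Alessandro \cite{AD19} studied $\G$ for $n_c\le2$ central spins coupled uniformly to $n_p$ surrounding spins, under a global field, with gyromagnetic ratios satisfying $|\gamma_C|\ne|\gamma_P|$. In \cite{AD20} they passed to any number of clusters of any size and found the restriction of $\G$ to each invariant subspace. The main theorem there assumes distinct ratios and no interaction inside a cluster, and it treats one subspace at a time. They also observe that internal interactions can be separated from the rest of the drift.

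Equal ratios are harder, because the field then gives no separate access to the clusters. Two spins $\frac12$ were treated in \cite{D01}. The complete graph was studied in \cite{AD18}, and its algebra was determined by Kazi, Larocca and Cerezo \cite{KLC}; see \cite{AYZ} for a single control and \cite{D23} for qudits. Almost all graphs give a fully controllable system \cite{MYAZ,GMGZ}, but that says nothing about highly symmetric networks. Moreover, Gargiulo, Menta, Giovannetti and Zeier \cite{GMGZ} showed that graph automorphisms do not account for all symmetries.

The present paper goes beyond these results in three ways. Theorem \ref{T1} gives the whole algebra $\G$ for any graph of collectively coupled species, with {\it arbitrary} Hamiltonians inside the species, in terms of the representations of the separate species. It shows that on a connected group of two or more active species the only obstructions to controllability are symmetries. Theorem \ref{T2} solves the one-species problem for any number of clusters with the {\it same} gyromagnetic ratio, a common coupling between clusters, and arbitrary uniform couplings inside them. Theorem \ref{T3} combines the two and settles the model of \cite{AD19} for all values of its parameters.

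Section \ref{prel} fixes the model and collects the tools. Section \ref{DLA} computes the Lie algebras, and Section \ref{SC} draws the consequences for controllability. Section \ref{concl} discusses the limits of the results.

\section{Preliminaries}\label{prel}

\subsection{Notations, Basic Definitions and Properties}

The components of the total spin of a set of particles are $S_\mu$, $\mu=x,y,z$, with $[S_x,S_y]=iS_z$. We put
$$Z=S_z,\qquad E=S_x+iS_y,\qquad \Omega=S_x^2+S_y^2+S_z^2,\qquad D=Z^2-\tfrac13\Omega ,$$
and add an index $\alpha$ or $c$ to specify the set. The {\it multiplet} $V_j$ is the irreducible representation of spin $j$ and dimension $d_j=2j+1$. Under brackets with the $S_\mu$, the operator $\Omega$ has spin $0$ and $D$ has spin $2$.

Let $\fh$ be a Lie algebra of skew-Hermitian matrices and $\fh'=[\fh,\fh]$. We use the following known facts; see \cite{FH} for the representation theory.

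\begin{itemize}
\item[(F1)] $\fh$ is the direct sum of its center and of simple ideals. A homomorphism onto a simple algebra is injective on one simple ideal and vanishes on the other summands. Hence, if a family of such homomorphisms has zero common kernel, $\fh$ is the direct sum of their images, {\it counted once for each distinct kernel}. This is a form of Goursat's lemma; compare \cite{D23,HLM} for its role in quantum control.

\item[(F2)] Homomorphisms $\pi,\pi'$ of $\fh$ onto $su(W),su(W')$ have the same kernel if and only if, for some unitary $u$, either $\pi'=u\pi u^\dagger$ or $\pi'=-u\pi^Tu^\dagger$. We call them {\it equivalent} in the first case and {\it dual} in the second.

\item[(F3)] A subrepresentation contains the isotypic components of its elements. Likewise, a complex space stable under $\ad Y$, with $Y$ Hermitian, contains the components of its elements in the eigenspaces of $\ad Y$.

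\item[(F4)] An irreducible complex semisimple Lie algebra $\fp\subseteq sl(W)$ that is normalized by a pseudo-reflection of determinant $1$ is $sl(W)$ or $sp(W)$ \cite[Theorem 1.4]{Katz}. This applies if $\fp$ contains a nilpotent $N$ of rank one, since $e^N={\bf 1}+N$ is such a pseudo-reflection.
\end{itemize}

The next lemma will exclude both dual representations and the symplectic algebra.

\begin{lemma}\label{rev}
Let $\psi(Y)=uY^Tu^{-1}$, with $u:W\to W'$ invertible. If $\psi$ sends each spin operator of $W$ to minus the corresponding operator of $W'$, then it sends $Z_\alpha Z_\beta$, $\Omega$ and $D$ to the corresponding operators of $W'$, with no change of sign.
\end{lemma}
\begin{proof}
The map $\psi$ reverses products, and each of these operators is a combination of products of two commuting spin operators.
\end{proof}

Part (b) of the following lemma is known; see for instance \cite{GZL,KLC}.

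\begin{lemma}\label{pow}
(a) A complex Lie algebra containing $E^\dagger$, $E^m$ and $E^n$, with $m,n\ge1$, contains $E^{m+n-1}$.

(b) For $j\ge1$, the $iS_\mu$ and $iD$ generate $su(V_j)$.

(c) For $j\ge 1$, the automorphisms of $su(V_j)$ that fix the $iS_\mu$ are the identity and one that sends $iD$ to $-iD$.
\end{lemma}
\begin{proof}
From $[E^\dagger,E^m]=-mE^{m-1}(2Z+m-1)$ we get
$$[[E^\dagger,E^m],E^n]=-2mn\,E^{m+n-1},$$
which is (a). Since $[E,[E,D]]=2E^2$, the complexification of the algebra in (b) contains $E,E^2,\dots,E^{2j}$. These are the highest vectors of the summands of $sl(V_j)\cong V_1\oplus\dots\oplus V_{2j}$, and (b) follows. Part (c) follows from (F2), Schur's lemma and Lemma \ref{rev}. The second automorphism exists because $V_j$ is self-dual under $su(2)$.
\end{proof}

\subsection{The model}

The spins are divided into {\it species} $\alpha=1,\dots,r$, so that $\cH=\bigotimes_\alpha\cH_\alpha$. In (\ref{Schr}) we take
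\begin{equation}\label{model}
H_0=\sum_\alpha H_\alpha+\sum_{\alpha<\beta}A_{\alpha\beta}Z_\alpha Z_\beta,\qquad
B_\mu=\sum_\alpha\gamma_\alpha S^\alpha_\mu,\quad \mu=x,y .
\end{equation}
Here $H_\alpha$ is {\it any} Hermitian operator on $\cH_\alpha$, and the $\gamma_\alpha$ are positive and distinct. The {\it species graph} has an edge $\alpha\beta$ when $A_{\alpha\beta}\neq0$.

Negative ratios need no separate treatment. A rotation by $\pi$ about $z$ of the spins with negative ratio changes the sign of that ratio and preserves all $z$ components. A species is therefore the set of all spins with a given nonzero value of $|\gamma|$.

\subsection{Dynamical Lie algebra and subspace controllability}

Let $\G_\alpha$ be the algebra of species $\alpha$ alone, generated by the $iS^\alpha_\mu$ and $iH_\alpha$, and let $\cL_\alpha=\G_\alpha'$. Let $i\bar H_\alpha$ be the component of $iH_\alpha$ in the center of $\G_\alpha$, and put $\bar H=\sum_\alpha\bar H_\alpha$.

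\begin{lemma}\label{split}
(a) The ideal of $\cL_\alpha$ generated by $iZ_\alpha$ is $\cL_\alpha$.

(b) $\G=\G'\oplus\mathbb R\,i\bar H$, and $\G'$ is generated by the $\cL_\alpha$ and by the $iZ_\alpha Z_\beta$ for the edges $\alpha\beta$.
\end{lemma}
\begin{proof}
The operators $(\ad iH_\alpha)^kiS^\alpha_\mu$, $k\ge0$, generate an ideal of $\G_\alpha$ that lies in $\cL_\alpha$. The quotient is generated by one element and so is Abelian. Hence this ideal is $\cL_\alpha$. An ideal of $\cL_\alpha$ that contains $iZ_\alpha$ contains all the $iS_\mu^\alpha$ and is an ideal of $\G_\alpha$. This proves (a).

For (b) we begin as in \cite{AD20}. We have $[B_x,B_y]=iB$ with $B=\sum\gamma_\alpha^2Z_\alpha$, and
$$(\ad B)^{2k}B_\mu=\sum_\alpha\gamma_\alpha^{4k+1}S^\alpha_\mu,\qquad \mu=x,y.$$
A Vandermonde argument puts every $iS^\alpha_\mu$ in $\G$. Under the resulting action of $su(2)^r$, the term $Z_\alpha Z_\beta$ has spin $1$ for exactly the two species $\alpha$ and $\beta$. Each $H_\alpha$ has spin $0$ for all species other than $\alpha$. By (F3), $\G$ contains $iZ_\alpha Z_\beta$ for each edge, and it contains $i\sum H_\alpha$.

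On operators of species $\alpha$, the bracket with $i\sum H_\beta$ is $\ad iH_\alpha$. Thus $\cL_\alpha\subseteq\G$. Let $\G_0\subseteq\G$ be generated by the $\cL_\alpha$ and the edge terms. Its generators lie in $\G_0'$, so it is semisimple. It commutes with $\bar H$ and contains $i(H_0-\bar H)$ and the $iB_\mu$. Hence $\G=\G_0\oplus\mathbb R\,i\bar H$ and $\G_0=\G'$.
\end{proof}

Decompose each $\cH_\alpha$ orthogonally into minimal $\G_\alpha$-invariant subspaces $W_\alpha$. They are irreducible under $\cL_\alpha$, because $\bar H_\alpha$ is scalar on them. A one-dimensional $W_\alpha$ is spanned by an eigenvector of $H_\alpha$ with total spin zero, which we call a {\it dark state}. On every other $W_\alpha$ we have $Z_\alpha\ne0$, by Lemma \ref{split}(a). Let $\cW_\alpha$ be the set of isomorphism classes of the $\cL_\alpha$-modules $W_\alpha$ with $\dim W_\alpha>1$.

A {\it block} is a product $W=\bigotimes_\alpha W_\alpha$. By Lemma \ref{split}(b), it is a minimal $\G$-invariant subspace, on which $\bar H$ acts as the scalar $\operatorname{tr}(H_0|_W)/\dim W$. Its {\it support} is the set of $\alpha$ with $\dim W_\alpha>1$. For a set $K$ of species we write $W_K=\bigotimes_{\alpha\in K}W_\alpha$.

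A block is {\it controllable} if $\G|_W\supseteq su(W)$. Several blocks are {\it simultaneously controllable} if the restriction of $\G$ to their sum contains the direct sum of their special unitary algebras.

\section{Description of the Dynamical Lie Algebra}\label{DLA}

\subsection{Results for general $r\ge1$}

Bracket computations like the next one are familiar for bipartite systems \cite{AD19,AD20}. What matters here is that the two local algebras need only be irreducible.

\begin{lemma}\label{two}
For $i=1,2$, let $\fl_i\subseteq sl(W_i)$ be a nonzero irreducible complex semisimple Lie algebra, generated as an ideal by an element $Z_i$. Then $\fl_1\otimes{\bf 1}$, ${\bf 1}\otimes\fl_2$ and $Z_1\otimes Z_2$ generate $sl(W_1\otimes W_2)$.
\end{lemma}
\begin{proof}
Let $\fp$ be the generated algebra. Repeated brackets of $Z_1\otimes Z_2$ with the two local algebras give $\fl_1\otimes\fl_2\subseteq\fp$.

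By polarization and the Poincar\'e--Birkhoff--Witt theorem, the powers $X^k$ with $X\in\fl_i$ and $k\ge1$ span the associative algebra generated by $\fl_i$. By Burnside's theorem this algebra is $\End(W_i)$. Now
$$[X^k\otimes Y,\,X\otimes Y']=X^{k+1}\otimes[Y,Y']$$
and $[\fl_2,\fl_2]=\fl_2$. Induction on $k$ gives $\End(W_1)\otimes\fl_2\subseteq\fp$. Next, for $R,R'\in sl(W_1)$ and $Y\in\fl_2$,
$$[R\otimes Y^k,\,R'\otimes Y]=[R,R']\otimes Y^{k+1}.$$
A second induction gives $sl(W_1)\otimes\End(W_2)\subseteq\fp$. Exchanging the two factors completes the proof.
\end{proof}

Call a nonempty set $K$ of species {\it admissible} if it is connected in the species graph and every species outside $K$ that is adjacent to $K$ has a dark state.

\begin{theorem}\label{T1}
For the system (\ref{model}), with arbitrary $H_\alpha$,
\begin{equation}\label{main1}
\G\cong\bigoplus_{\substack{K\ \rm admissible\\ |K|\ge2}}\ \ \bigoplus_{(W_\alpha)\in\prod_{\alpha\in K}\cW_\alpha}su(W_K)\ \ \oplus\bigoplus_{\{\alpha\}\ \rm admissible}\cL_\alpha\ \ \oplus\ \mathbb R\,i\bar H .
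\end{equation}
A summand $su(W_K)$ acts on the factor $W_K$ of each block whose support has $K$ as a connected component, with the given classes $W_\alpha$. A summand $\cL_\alpha$ acts on the factor $W_\alpha$ of each block whose support has $\{\alpha\}$ as a connected component. They vanish on all other blocks.
\end{theorem}
\begin{proof}
On a block, $Z_\alpha Z_\beta$ vanishes unless both species are in the support. So each generator of $\G'$ in Lemma \ref{split}(b) either vanishes or acts on a single factor $W_K$, where $K$ is a component of the support. Hence $\G'$ acts on the block through representations
$$\pi_{K,W}:\G'\to su(W_K),$$
one for each component. Up to equivalence, $\pi_{K,W}$ depends only on $K$ and the classes $W_\alpha$, $\alpha\in K$. These data occur in some block exactly when $K$ is admissible. The common kernel of all the $\pi_{K,W}$ is zero.

Let $|K|\ge2$. Lemmas \ref{split}(a) and \ref{two} show that the complexified image contains $sl(W_\alpha\otimes W_\beta)$ for an edge $\alpha\beta$ in $K$. Suppose that it contains $sl(W_{K_0})$, and that $\beta\in K\setminus K_0$ is adjacent to $\alpha\in K_0$. The algebra $sl(W_{K_0})$ is simple and contains $Z_\alpha\neq0$, so Lemma \ref{two} extends the conclusion to $K_0\cup\{\beta\}$. Since $K$ is connected, $\pi_{K,W}$ is onto $su(W_K)$.

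Let $K=\{\alpha\}$. The sum of the $\pi_{K,W}$ over $\cW_\alpha$ maps $\G'$ onto a faithful copy of $\cL_\alpha$. We replace these representations by the resulting projections onto the simple ideals of $\cL_\alpha$, which have distinct kernels.

We now have a family of homomorphisms onto simple algebras. By (F1), it remains to show that all their kernels are distinct. The kernel determines $K$, as the set of $\alpha$ for which it does not contain $\cL_\alpha$. Suppose that $|K|\ge2$ and that $\pi_{K,W}$ and $\pi_{K,W'}$ have the same kernel. If they are equivalent, restriction to each $\cL_\alpha$ gives $W_\alpha\cong W'_\alpha$. If they are dual, the map $\psi(Y)=uY^Tu^\dagger$ reverses the sign of the spin operators and of $Z_\alpha Z_\beta\ne0$, for an edge in $K$. This contradicts Lemma \ref{rev}. By (F2) there is no other possibility.
\end{proof}

\subsection{Dynamical Lie algebra for one species}

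We drop the index $\alpha$ and write $H$ for $H_\alpha$. Divide the spins $\frac12$ of the species into {\it clusters} $c$. Let two spins of cluster $c$ have Ising coupling $2(a+b_c)$, and let two spins of different clusters have coupling $2a$. Then
\begin{equation}\label{one}
H=aZ^2+\sum_c b_cZ_c^2+h_0{\bf 1},
\end{equation}
where the constant $h_0$ affects only $\bar H$. The field provides only the total spin operators $S_\mu=\sum_cS^c_\mu$.

A {\it sector} is a joint eigenspace of the $\Omega_c$. It is a sum of copies of $\bigotimes_cV_{j_c}$. Put
$$Q=\sum_cb_cD_c,$$
and let $\cK$ be the Lie algebra generated by the $iS_\mu$ and $iQ$. If $a=0$, then $H-Q$ is central and $\cL=\cK$. For $a\neq0$ we shall see that $\cK$ determines the blocks, although it need not lie in $\G$.

\begin{lemma}\label{local}
(a) $\cK$ is the direct sum of the following algebras.
\begin{itemize}
\item One $su(d_j)$ for each pair $(j,b)$, with $j\ge1$ and $b>0$, such that some cluster with $|b_c|=b$ contains $V_j$. It acts on these multiplets by the defining representation if $b_c=b$, and by its dual if $b_c=-b$.
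\item One $su(2)$, acting by the spin operators on all remaining cluster multiplets of nonzero spin, if there are any.
\end{itemize}

(b) In an irreducible $\cK$-module the largest eigenvalue $J$ of $Z$ is simple, and the other eigenvalues differ from $J$ by integers.

(c) A nontrivial irreducible $\cK$-module is a single multiplet of the total spin exactly in three cases. It is a module of the summand $su(2)$, or the defining module of a summand $(j,b)$, or the dual of the latter. In these cases $Q=qD$, with $q=0$, $b$, $-b$ respectively.
\end{lemma}
\begin{proof}
The generators are sums of one-cluster operators that preserve multiplets. So $\cK$ embeds in $\bigoplus_{c,j}su(V_j)$, and the projection indexed by $(c,j)$ sends $S_\mu$ to $S_\mu$ and $Q$ to $b_cD$. If $j\ge1$ and $b_c\ne0$, its image is $su(V_j)$ by Lemma \ref{pow}(b). By Lemma \ref{pow}(c), two such projections have the same kernel exactly when they have the same $j$ and $|b_c|$. The other nonzero projections annihilate $Q$, have image $su(2)$, and share one kernel. Now (a) follows from (F1).

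In the defining representation of each summand, $Z$ is $\operatorname{diag}(j,j-1,\dots,-j)$. Thus every simple root has value $1$ on $Z$, which gives (b).

For (c), note that all eigenvalues of $Z$ on a multiplet are simple. Let $v$ be a highest vector and let $f_i$ be the simple lowering operators. If two Dynkin labels are nonzero, two independent vectors $f_iv$ have the same eigenvalue of $Z$. So the highest weight is $m\omega_i$ for a single summand. Suppose this summand is $su(n)$ with $n\ge3$. The vectors $f_{i'}f_iv$, for the neighbors $i'$ of $i$, are nonzero, and so is $f_i^2v$ if $m\ge2$. They have distinct weights and the same eigenvalue of $Z$. Hence $m=1$ and $i$ is an end node. The converse and the values of $q$ follow from (a).
\end{proof}

The spin $2$ and spin $0$ components of $H$ are
$$T=aD+Q,\qquad H_s=\tfrac13\Big(a\Omega+\sum_cb_c\Omega_c\Big)+h_0{\bf 1}.$$
By (F3), both $iT$ and $iH_s$ are in $\G$, and $iT\in\cL$ because it has nonzero spin. Hence $\cL$ is generated by the $iS_\mu$, $iT$ and $i(H_s-\bar H)$.

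On a sector, $\G$ and $\cK$ generate the same unital associative algebra, because $Q=T-aD$. We can therefore take as blocks the irreducible $\cK$-submodules of the sectors. An isomorphism of $\cL$-modules between two blocks intertwines the $S_\mu$ and $T$, and hence $Q$. An isomorphism of $\cK$-modules intertwines the $S_\mu$, and $H$ up to a constant, and hence $\cL$. So $\cW$ is the set of classes of nontrivial irreducible $\cK$-modules in $\cH$. On a block,
\begin{equation}\label{cas}
H_s-\bar H=\tfrac a3\,(\Omega-\bar\omega{\bf 1}),
\end{equation}
where $\bar\omega$ is the mean eigenvalue of $\Omega$ on that block.

\begin{proposition}\label{key}
If $a\ne0$ and the block $W$ is not a single multiplet, then $\cL|_W=su(W)$.
\end{proposition}
\begin{proof}
Let $\fp\subseteq sl(W)$ be the complexification of $\cL|_W$. It is semisimple, irreducible and closed under adjoints. It contains the $S_\mu$, $T$ and, by (\ref{cas}), $\Omega-\bar\omega{\bf 1}$. We shall find a nilpotent of rank one in $\fp$.

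By Lemma \ref{local}(b), $W$ contains exactly one multiplet $U$ of maximal spin $J$. Let $P$ be the projector onto $U$, and $P_\ell$ the projector onto the sum of the multiplets of spin $\ell$.

\smallskip
{\it Step 1: a transition into $U$.} Since $U\ne W$, the operator $T$ does not preserve $U$. So $PTP_\ell\ne0$ for some $\ell<J$. The triangle rule for an operator of spin $2$ gives $\ell\in\{J-1,J-2\}$ and $J+\ell\ge2$. In particular $2J\ge3$.

Let $T_2=(\ad E)^2T\in\fp$ be the highest component of $T$. The projectors commute with rotations, so $PT_2P_\ell\ne0$. Let $X$ be the component of $T_2$ with
$$[\Omega,X]=\big(J(J+1)-\ell(\ell+1)\big)X .$$
By (F3), $X\in\fp$. Since $X$ raises the eigenvalue of $\Omega$ by this fixed positive amount, $XP=0$ and $PX=PT_2P_\ell$. Consequently $[X,X^\dagger]\in\fp$ commutes with $\Omega$, and
\begin{equation}\label{XX}
[X,X^\dagger]\big|_U=(PT_2P_\ell)(PT_2P_\ell)^\dagger\big|_U\neq0 .
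\end{equation}

{\it Step 2: evaluation of (\ref{XX}).} Let $\Gamma:V_\ell\to U$ be the restriction of $PT_2$ to one multiplet of spin $\ell$. It commutes with $E$ and raises $Z$ by $2$. Hence, for some constant $\kappa$,
$$\Gamma E^n|\ell,-\ell\rangle=\kappa\,E^{n+J-\ell+2}|J,-J\rangle,\qquad 0\le n\le2\ell .$$
Recall that $\|E^n|j,-j\rangle\|^2=n!\,(2j)!/(2j-n)!$. It follows that $\Gamma\Gamma^\dagger$ is diagonal. Up to a nonnegative factor independent of $M$, its eigenvalue on $|J,M\rangle$ is
$$f(M)=\frac{(J+M)!}{(J-M)!}\,\frac{(\ell-M+2)!}{(\ell+M-2)!}$$
when $\ell+M\ge2$, and $f(M)=0$ otherwise. For all $M$ this equals
\begin{equation}\label{f}
f(M)=(J+M)(J+M-1)(J+M-2)\cdot
\begin{cases}J+M-3,&\ell=J-2,\\ J-M+1,&\ell=J-1.\end{cases}
\end{equation}
Summing over orthogonal multiplets of spin $\ell$ shows that (\ref{XX}) is a positive multiple of $f(Z)$.

\smallskip
{\it Step 3: the highest power of $E$.} Let $\fq$ be the Lie algebra of restrictions to $U$ of the elements of $\fp$ that commute with $\Omega$. It contains the $S_\mu$ and $f(Z)$. It is stable under rotations, so it also contains $f(-Z)$.

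For any polynomial $g$ we have $[E,g(Z)]=E\,(g(Z)-g(Z+1))$. So if $g$ has degree $k$, then $(\ad E)^kg(Z)$ is a nonzero scalar times $E^k$. Taking $g=f$ gives $E^4\in\fq$.

The coefficient of $M^3$ in (\ref{f}) is $4J-6$ in the first case, where $J\ge2$, and $4-2J$ in the second. It is therefore nonzero when $J\ne2$. Then $f(M)-f(-M)$ has degree $3$, so $E^3\in\fq$, and Lemma \ref{pow}(a) gives $E^n\in\fq$ for all $n\ge3$. When $J=2$ we already have $E^{2J}=E^4\in\fq$. In every case $E^{2J}\in\fq$.

\smallskip
{\it Step 4: conclusion.} Choose $Y\in\fp$ that commutes with $\Omega$ and restricts to $E^{2J}$ on $U$. Its component with eigenvalue $2J$ for $\ad Z$ is nonzero and belongs to $\fp$. The eigenvalues $\pm J$ of $Z$ on $W$ are extreme and simple. So this component is a multiple of $|J,J\rangle\langle J,-J|$, a nilpotent of rank one.

By (F4), $\fp$ is $sl(W)$ or $sp(W)$. In the symplectic case, a map $\psi$ of the form in Lemma \ref{rev} acts as $-1$ on $\fp$. But that lemma then shows that $\psi$ fixes the nonzero element $\Omega-\bar\omega{\bf 1}$ of $\fp$. Hence $\fp=sl(W)$.
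\end{proof}

If $W\in\cW$ is a multiplet of spin $J$, define $t(W)=|a+q|$ for $J\ge1$, with $q$ as in Lemma \ref{local}(c), and $t(W)=0$ for $J=\frac12$.

\begin{theorem}\label{T2}
For the Hamiltonian (\ref{one}) with $a\ne0$, we have $\G=\cL\oplus\mathbb R\,i\bar H$ and
\begin{equation}\label{main2}
\cL\cong\bigoplus_{\substack{W\in\cW\\ \text{\rm not a multiplet}}}su(W)\ \oplus\ \bigoplus_{(J,t)}su(2J+1)\ \oplus\ su(2)^{\oplus\epsilon}.
\end{equation}
The second sum runs over the distinct pairs $(J,t(W))$ with $t(W)>0$ given by the multiplets in $\cW$. We have $\epsilon=1$ if some multiplet in $\cW$ has $t(W)=0$, and $\epsilon=0$ otherwise. Each summand acts only on the blocks with its label. The last one acts by the spin operators on all multiplets with $t=0$.
\end{theorem}
\begin{proof}
Let $\pi_W$ be the representation of $\cL$ on $W\in\cW$. If $W$ is not a multiplet, its image is $su(W)$ by Proposition \ref{key}. If $W$ is a multiplet, the three kinds of generators of $\cL$ act as $iS_\mu$, $i(a+q)D$ and $0$. The image is then $su(W)$ if $t(W)>0$, by Lemma \ref{pow}(b), and $su(2)$ if $t(W)=0$. By (F1) we only have to compare kernels.

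All multiplets with $t=0$ have the same kernel, and no other block has image isomorphic to $su(2)$. By Lemma \ref{pow}(c), two multiplets with $t>0$ have the same kernel exactly when they have the same $J$ and $t$.

Finally, suppose that $W$ is not a multiplet and that $\pi_W$ and $\pi_{W'}$ have the same kernel. If they were dual, a map $\psi$ would reverse the sign of the $S_\mu$ and, by (\ref{cas}), of $\Omega-\bar\omega{\bf 1}\neq0$. This contradicts Lemma \ref{rev}. So they are equivalent, and $W\cong W'$.
\end{proof}

\subsection{Complete multipartite and bipartite networks}

The Ising Hamiltonian of a complete multipartite graph, $H=\sum_{c<c'}Z_cZ_{c'}$, is (\ref{one}) with $a=\frac12$ and $b_c=-\frac12$. Consider a sector in which $m_j$ clusters have spin $j$. By Lemma \ref{local}(a), $\cK$ acts on $V_j^{\otimes m_j}$ through the diagonal action of $su(V_j)$, independently for different $j>0$. By Schur--Weyl duality the blocks are
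\begin{equation}\label{schur}
W_\lambda=\bigotimes_{j>0}\mathbb S_{\lambda_j}(V_j).
\end{equation}
Here $\lambda_j$ is a Young diagram with $m_j$ boxes and at most $d_j$ rows, and $\mathbb S_{\lambda_j}$ is the Schur functor. Two blocks are isomorphic exactly when their diagrams agree, for each $j$, after the columns of length $d_j$ are deleted.

\begin{corollary}\label{multi}
For a complete multipartite graph in a uniform field, $\G'$ has one summand $su(W_\lambda)$ for each class (\ref{schur}) that occurs, apart from the trivial class and the defining modules $V_j$, $j\ge\frac12$. If any of these defining modules occur, together they contribute one $su(2)$. There are no other summands.
\end{corollary}
\begin{proof}
By Lemma \ref{local}(c), there are at most three classes of multiplets of spin $J\ge1$. They are $V_J$, its dual $\Lambda^{2J}V_J$, and $\operatorname{Sym}^{2J}V_{1/2}$. Their values of $t$ are $0$, $1$ and $\frac12$, which are distinct. Now apply Theorem \ref{T2}.
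\end{proof}

When every cluster is a single spin, this is the result of \cite{KLC} for the complete graph.

We turn to the model of \cite{AD19}. It has clusters $C$ and $P$ of sizes $n_c,n_p\ge1$, with
$$H_0=Z_CZ_P,\qquad B_\mu=\gamma_CS^C_\mu+\gamma_PS^P_\mu .$$
Let $\Lambda_n$ be the set of positive numbers among $\frac n2,\frac n2-1,\dots$. Put $e_n=1$ for even $n$ and $e_n=0$ for odd $n$, and let $su(1)=0$.

\begin{theorem}\label{T3}
(i) If $|\gamma_C|$ and $|\gamma_P|$ are distinct and nonzero, then
$$\G\cong\bigoplus_{j\in\Lambda_{n_c},\,k\in\Lambda_{n_p}}su(d_jd_k)\ \oplus\ su(2)^{\oplus(e_{n_c}+e_{n_p})}.$$

(ii) If $|\gamma_C|=|\gamma_P|\ne0$, then
\begin{align*}
\G\cong\ &\bigoplus_{\{j,k\}}su(d_jd_k)\ \oplus\bigoplus_{j\in\Lambda_{n_c}\cap\Lambda_{n_p}}\Big(su\big((j+1)d_j\big)\oplus su(jd_j)\Big)\\
&\oplus\ su(2)^{\oplus\max(e_{n_c},e_{n_p})}\ \oplus\ u(1)^{\oplus\delta}.
\end{align*}
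The first sum runs over unordered pairs $j\ne k$ with one element in $\Lambda_{n_c}$ and the other in $\Lambda_{n_p}$. We have $\delta=1$ if $n_c\equiv n_p\pmod 2$, and $\delta=0$ otherwise.

(iii) If $\gamma_P=0\ne\gamma_C$, then $\G\cong su(2)^{\oplus(n_p+1)}$, and symmetrically with $C$ and $P$ exchanged. If both ratios vanish, $\G\cong u(1)$.
\end{theorem}
\begin{proof}
In (i) there are two species, with $H_\alpha=0$, $\cL_\alpha=su(2)$ and $\bar H=0$. A species has a dark state exactly when its size is even. The formula is then (\ref{main1}).

In (ii) there is one species and Corollary \ref{multi} applies. For distinct $j,k>0$, the sectors $(j,k)$ and $(k,j)$ give the same class $V_j\otimes V_k$. A sector $(j,j)$ gives $\operatorname{Sym}^2V_j$ and $\Lambda^2V_j$, of dimensions $(j+1)d_j$ and $jd_j$. Apart from the trivial module $\Lambda^2V_{1/2}$, these classes are nontrivial, pairwise distinct, and not defining modules. The defining modules come from the sectors $(j,0)$ and $(0,j)$, which exist exactly when a cluster has even size.

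For the center, the trace of $Z_CZ_P$ on $V_j\otimes V_k$ is zero. On $\operatorname{Sym}^2V_j$ it is $\frac12\operatorname{tr}_{V_j}Z^2>0$ for $j>0$. So $\bar H\ne0$ exactly when $\Lambda_{n_c}$ and $\Lambda_{n_p}$ intersect.

In (iii), successive brackets show that $\G$ is spanned by the $iS^C_\mu Z_P^k$ with $k\ge0$, and $Z_P$ has $n_p+1$ distinct eigenvalues. The last case is immediate.
\end{proof}

\begin{remark}
Since $\sum_{j\in\Lambda_n}d_j^2=\binom{n+3}3-e_n$, the dimension in case (i) is
$$\Big(\tbinom{n_c+3}3-e_{n_c}\Big)\Big(\tbinom{n_p+3}3-e_{n_p}\Big)-\Big\lceil\frac{n_c}2\Big\rceil\Big\lceil\frac{n_p}2\Big\rceil+3(e_{n_c}+e_{n_p}).$$
For $(n_c,n_p)=(1,2),(2,2),(2,3)$ this gives $38$, $86$, $181$, in agreement with the spaces described in \cite{AD19}. For $n_c=2$ and even $n_p\ge4$, the formula of \cite{AD19} is too large. It acts as $su(3)$ on $V_1\otimes V_0$, where $H_0=0$ and only $su(2)$ is generated. This restriction also follows from \cite{AD20}.
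\end{remark}

\section{Subspace Controllability}\label{SC}

The group $e^{\G'}$ is compact and $\bar H$ is central. So the theorem of Jurdjevi\'c and Sussmann \cite{JS}, applied with drift $H_0-\bar H$, shows that every element of $e^{\G'}$ is reachable up to a factor $e^{-i\tau\bar H}$. This factor is a phase on each block. The direct sums of Section \ref{DLA} therefore describe what can be implemented on all blocks by one control pulse.

\begin{theorem}\label{T4}
(a) In the system (\ref{model}), a block of dimension greater than one is controllable if and only if its support is connected and either contains at least two species, or is a single species $\alpha$ with $\cL_\alpha|_{W_\alpha}=su(W_\alpha)$.

(b) Blocks whose supports are connected and contain at least two species are simultaneously controllable if and only if they are pairwise non-isomorphic as modules of $\bigoplus_\alpha\cL_\alpha$.

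(c) For one species with Hamiltonian (\ref{one}) and $a\ne0$, the only uncontrollable blocks are the multiplets with $J\ge1$ and $t=0$.

(d) For a complete multipartite graph in a uniform field, all controllable blocks are controllable simultaneously, provided that one block is taken from each isomorphism class.

(e) For the bipartite model with any nonzero ratios, the only uncontrollable blocks are $V_j\otimes V_0$ and $V_0\otimes V_j$ with $j\ge1$.
\end{theorem}
\begin{proof}
If the support is disconnected, $\G'$ acts separately on two or more nontrivial tensor factors, so the block is not controllable. The rest of (a), and (b), can be read from Theorem \ref{T1}. Part (c) follows from Theorem \ref{T2}. In (d), Corollary \ref{multi} gives each nontrivial controllable class its own summand; the summand $su(2)$ is shared only with uncontrollable classes. Part (e) follows from (a) for distinct $|\gamma_C|,|\gamma_P|$, and from (c) and the proof of Theorem \ref{T3}(ii) for equal ones.
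\end{proof}

The result of \cite{AD19} for one central spin thus survives any interaction in the bath.

\begin{corollary}
Let a spin $\frac12$ be coupled by $Z_CZ_P$ to a bath with an arbitrary Hamiltonian $H_P$, with $|\gamma_C|,|\gamma_P|$ distinct and nonzero. Then
$$\G\cong\bigoplus_W su(2\dim W)\ \oplus\ \mathbb R\,i\bar H,$$
where $W$ runs over all classes of irreducible $\cL_P$-modules in the bath. Every block is controllable, and non-isomorphic blocks are simultaneously controllable.
\end{corollary}
\begin{proof}
The central spin has no dark state, so $\{P\}$ is not admissible. The set $\{C,P\}$ gives the terms with $\dim W>1$. The set $\{C\}$ is admissible exactly when the bath has a dark state, and then it gives the term $su(2)$.
\end{proof}

\begin{example}
Take $n_c=1$ and $n_p=3$. Distinct values of $|\gamma_C|$ and $|\gamma_P|$ give $su(8)\oplus su(4)$. Equal values give $su(8)\oplus su(3)\oplus u(1)$. The block $V_{1/2}\otimes V_{1/2}$ has split into its symmetric and antisymmetric parts, although no automorphism of the graph exchanges $C$ and $P$.

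Next take the octahedron $K_{2,2,2}$ in a uniform field. Three clusters of spin $1$ give blocks of dimensions $10$, $8$, $8$, $1$. Two clusters of spin $1$ give $\operatorname{Sym}^2V_1$ and $\Lambda^2V_1$, and one gives the defining module $V_1$. The trace of $H$ on $\operatorname{Sym}^2V_1$ is nonzero. Hence
$$\G\cong su(10)\oplus su(8)\oplus su(6)\oplus su(3)\oplus su(2)\oplus u(1),$$
which has dimension $209$. The blocks $\Lambda^2V_1$ and $V_1$ both have total spin $1$, but only the first is controllable.
\end{example}

\section{Conclusions}\label{concl}

For collectively coupled species, the dynamical Lie algebra is determined by the species graph, the representations of the separate species, and their dark states. For a species made of uniformly coupled clusters, these data are explicit. Together the two results remove the restrictions on sizes and gyromagnetic ratios in \cite{AD19}. They also extend \cite{AD20} from single subspaces to the whole algebra, with internal interactions and shared ratios allowed.

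Two limits remain. First, Theorem \ref{T1} does not compute $\cL_\alpha$ for a general $H_\alpha$. That problem contains the classification of all globally controlled graphs, and Theorem \ref{T2} solves it only for the family (\ref{one}).

Second, the assumption of collective coupling between species cannot simply be dropped. Let $\{1,2\}$ and $\{3,4\}$ be two species of spins $\frac12$ with $z$ components $z_i$, and take
$$H_0=z_1z_3+2z_1z_4+3z_2z_3+4z_2z_4=(z_1+z_2)(z_3+2z_4)+2z_2(z_3+z_4).$$
The product of the two singlets is annihilated by $H_0$ and by the controls, although the weighted graph has no nontrivial automorphism. The product of the triplet space with a singlet is not invariant. So the invariant subspaces no longer factor over the species. Describing $\G$ in the presence of such hidden symmetries, which are of the kind found in \cite{GMGZ}, is left open.

\end{document}
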